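\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\baselineskip=17pt

\title{Unramified covers without points of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that over every finite field $\F_q$ there is a curve $X$ which has, for every $n$, an \'etale cover of genus $O(n^{27}q^{n/2})$ with no point of degree at most $n$. The Weil bound forces the genus to be at least $q^{n/2}/2$, so the exponent $n/2$ is optimal, and it is reached among the unramified covers of a single curve. In odd characteristic $X$ can be any hyperelliptic curve, after a finite extension of the constant field.
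\end{abstract}

\section{Introduction}

Let $Y$ be a curve of genus $g\geq 1$ over $\F_q$. All our curves are smooth, projective and absolutely irreducible. If $Y$ has no closed point of degree at most $n$, then $Y(\F_{q^n})$ is empty and the Weil inequality gives
\begin{equation}\label{weil}
g\geq \tfrac12\, q^{n/2}.
\end{equation}
Thus the least degree $\delta(Y)$ of a closed point satisfies $\delta(Y)\leq 2\log_q(2g)+1$.

How far is this from the truth? Clark and Elkies (see \cite{hlt}) found curves over $\F_p$ with $\delta(Y)\geq n$ and genus $O(np^n)$. Stirpe \cite{stirpe} used ray class fields to lower the genus to $O(q^n)$ over any $\F_q$. This is about the square of (\ref{weil}), and it is the best published bound that we know for large $n$. For curves without rational points see also \cite{bg,pog,yek}. Stirpe's curves are covers of the line whose conductor grows with $n$.

We show that the exponent in (\ref{weil}) is the right one, and that no ramification is needed to reach it.

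\begin{teo}\label{main}
For every prime power $q$ there are a curve $X$ over $\F_q$ and a constant $C>0$ with the following property. For every $n\geq 1$ there is a curve $Y$ over $\F_q$, without points of degree at most $n$, which is an \'etale cover of $X$ of degree at most $Cn^{27}q^{n/2}$.

If $q$ is odd, $X$ can be any double cover of an elliptic curve which is ramified at a rational point.
\end{teo}

A single base curve serves for all the finite fields of a given characteristic.

\begin{cor}\label{allq}
For every prime $p$ there are a curve $X$ over $\F_p$ and a constant $C_p>0$ such that, for every power $q$ of $p$ and every $n\geq1$, the curve $X_{\F_q}$ has an \'etale cover of genus at most $C_p(n\log q)^{27}q^{n/2}$ without points of degree at most $n$.
\end{cor}

If we allow one extension of the constant field, many more base curves work.

\begin{teo}\label{over}
Let $X$ be a curve over a finite field of odd characteristic. Assume that, over the algebraic closure, some \'etale cover of $X$ has a nonconstant map to a hyperelliptic or bielliptic curve of genus at least $2$. Then, after a finite extension of the constant field, $X$ has the property in Theorem \ref{main}.
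\end{teo}

This applies to every hyperelliptic curve, so to every curve of genus $2$. For $p\geq5$ it applies to every cyclic cover of the line of genus at least $2$ and degree prime to $p$, by a theorem of Poonen \cite{poonen}. A conjecture of Bogomolov and Tschinkel \cite{bt2} would imply that it applies to every curve of genus at least $2$.

As $Y$ runs over the \'etale covers of the curve $X$ of Theorem \ref{main}, we get
$$\limsup_{g_Y\to\infty}\frac{\delta(Y)}{\log_q g_Y}=2.$$
This answers the analogue for curves of the girth problem for regular graphs and of the systole problem for hyperbolic surfaces. Closed points correspond to closed geodesics, and (\ref{weil}) corresponds to the Moore bound, which gives the same upper limit $2$. In those settings the congruence covers of \cite{lps} and \cite{bs} give $4/3$, and to our knowledge the value $2$ has not been reached.

The proof has three steps. First, in the Hilbert class field of a quadratic extension $K/F$ with a large different, places of small degree occur only above the places of $F$ which do not split in $K$. This is a function field form of an observation used by Fiori \cite{fiori} for imaginary quadratic fields. Second, we remove these remaining places by an unramified extension of degree polynomial in $n$, obtained by dividing points on a fixed elliptic curve. Third, we place all the ramification of $K/F$ at torsion points of an elliptic curve and absorb it by an isogeny. This device is due to Bogomolov and Tschinkel \cite{bt1}, and we need it over $\F_q$ and with polynomial degree.

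We do not treat an arbitrary base curve, and we have not tried to optimize the factor $n^{27}$. The constants depend on $p$, so nothing is claimed about pointless curves over large prime fields.

Section 2 fixes the notation. Section 3 contains the first two steps. In Section 4 we carry out the third and prove the results above. Explicit base curves are listed in Section 5.

\section{Background and notation}

We write $k=\F_q$, we let $p$ be its characteristic and $\pi$ the $q$-power Frobenius. For a function field $K$ over $k$ we put $\bar K=\bar kK$. If $k$ is the constant field of $K$, then $g_K$ is the genus and $h_K$ is the divisor class number.

Let $K/F$ be a separable quadratic extension with involution $\iota$. We denote by $d_P$ the different exponent at a place $P$ of $K$, and by $D(K)=\sum d_P\deg P$ the degree of the different. If $P$ is ramified, then
\begin{equation}\label{diff}
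v_P(\xi-\iota\xi)\geq d_P\quad\mbox{for every $\xi$ regular at $P$.}
\end{equation}
The exponent $d_P$ is also the conductor exponent of the quadratic character of $K/F$ (see \cite{serre}, Chapters IV and VI). The conductor exponent of a product of two characters is at most the larger of the two exponents, with equality if one of the characters is unramified.

We use the following form of class field theory (see \cite{nx}, Chapter 2).

\begin{teo}\label{hcf}
Let $W$ be a place of $K$ of degree one. Let $H$ be the maximal unramified abelian extension of $K$ in which $W$ splits completely. Then $H$ has constant field $k$ and $[H:K]=h_K$. The inertia degree in $H/K$ of a place $P$ is the order of the divisor class of $P-\deg(P)W$.
\end{teo}

\begin{lem}\label{class}
If $K$ is a quadratic extension of a function field of genus one, with constant field $k$ and genus $g\geq1$, then $h_K\leq c\,g\,q^g$ for an absolute constant $c$.
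\end{lem}

\begin{proof}
Let $N_d$ be the number of points of the curve of $K$ over $\F_{q^d}$. The functional equation of the zeta function gives
$$\log\frac{h_K}{q^g}=\sum_{d\geq1}\frac{N_d-q^d-1}{d\,q^d}.$$
Since $N_d\leq2(q^d+1+2q^{d/2})$, the terms with $d\leq g$ add up to at most $1+\log g+5\sum_d q^{-d/2}$. By the Weil inequality the other terms add up to at most $2\sum_d q^{-d/2}$.
\end{proof}

We fix an auxiliary elliptic curve $A$ over $k$, with a rational point $\tau$ of odd prime order $\ell\neq p$:
$$\begin{array}{llll}
A: w^2+w=v^3, & \tau=(0,0), & \ell=3, & \mbox{if } p\neq3,\\
A: w^2=v^3-v+1, & \tau=(0,1), & \ell=7, & \mbox{if } p=3.
\end{array}$$
The function $u=1/v$ identifies $A/\{\pm1\}$ with $\mathbb{P}^1$. The place $u=\infty$ splits into $\tau$ and $-\tau$, the place $u=0$ ramifies, and the different has degree $4$. We denote by $R\subset\bar k$ the set of branch points of $u$.

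Let $F$ be a function field over $k$ and let $z\in F$ be nonconstant. We denote by $F_z$ the base change of $k(A)/k(u)$ along $u\mapsto z$. In all the cases that we use it is ramified over $F$, so it is a quadratic field extension with constant field $k$. Its curve $C_z$ comes with a map
$$\phi_z:C_z\to A,\qquad \deg\phi_z=\deg z,\qquad \phi_z\circ\iota=-\phi_z.$$
The poles of $z$ split in $F_z$. If $z$ is unramified above $R$, then the set of branch points of $F_z/F$ is $z^{-1}(R)$ and $D(F_z)=4\deg z$.

\section{Hilbert class fields}

Throughout this section $F$ has constant field $k$, and $O$ is a place of $F$ of degree one.

\begin{lem}\label{gap}
Let $K/F$ be a separable quadratic extension in which $O$ ramifies. Let $W$ be the place above $O$ and let $H$ be as in Theorem \ref{hcf}. Then every place of $H$ of degree smaller than $D(K)-d_W$ lies above a place of $F$ which does not split in $K$.
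\end{lem}

\begin{proof}
Take a place of $H$ of degree $d<D(K)-d_W$, lying above the place $P$ of $K$ with inertia degree $f$. We may assume $P\neq W$. By Theorem \ref{hcf} there is $\xi\in K$ with divisor $fP-dW$.

The function $\xi-\iota\xi$ is regular outside $W$ and has a pole of order at most $d$ at $W$. By (\ref{diff}), if it is not zero, its zeros outside $W$ have total degree at least $D(K)-d_W>d$. This is impossible. Hence $\iota\xi=\xi$, and so $\iota P=P$.
\end{proof}

To remove the places left by Lemma \ref{gap}, we use the fact that the $\ell$-power torsion of $A(\F_{q^d})$ grows slowly with $d$.

\begin{lem}\label{tors}
There is a constant $c_A\geq\ell$ such that, for all $d\geq1$, every point of $\ell$-power order in $A(\F_{q^d})$ has order at most $c_Ad$.
\end{lem}

\begin{proof}
Choose $b$ with $A[\ell]\subseteq A(\F_{q^b})$, and write $\pi^b=1+\ell U$ with $U\in\mathrm{End}(A)$. As $\ell$ is odd, $\ell^{i-1}/i\in\ell\Z_\ell$ for $i\geq2$. Therefore
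$$\pi^{bd}-1=d\,(\pi^b-1)\sum_{i=1}^{d}\binom{d-1}{i-1}\frac{\ell^{i-1}}{i}\,U^{i-1}=d\,(\pi^b-1)(1+\ell V)$$
with $V\in\Z_\ell[U]$. The factor $1+\ell V$ is an automorphism of $A[\ell^\infty]$. So if $a\in A(\F_{q^d})$ has $\ell$-power order, then $da\in A(\F_{q^b})$. We take $c_A=|A(\F_{q^b})|$.
\end{proof}

\begin{lem}\label{div}
Let $z\in F$ have degree prime to $\ell$, with $F_z/F$ ramified, and let $n\geq1$. There is an unramified extension $T_z/F_z$ of degree at most $(c_An)^2$, with constant field $k$, such that:
\begin{enumerate}[\rm(i)]
\item every place of $T_z$ of degree at most $n$ lies above a place of $F$ which splits in $F_z$;
\item $\bar T_z/\bar F$ is Galois, and $\Gal(\bar T_z/\bar F_z)$ is an abelian $\ell$-group on which $\iota$ acts as $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r$ with $\ell^r\leq c_An<\ell^{r+1}$ and consider
$$\{(c,a)\in C_z\times A\ :\ \ell^ra=\phi_z(c)+\tau\}.$$
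This is an \'etale cover of $C_z$ of degree $\ell^{2r}$. It is absolutely irreducible because $\deg\phi_z$ is prime to $\ell$. Let $T_z$ be its function field.

Over $\bar k$ the group $A[\ell^r]$ acts on the cover by translations. If $\ell^r\tau'=2\tau$, then $(c,a)\mapsto(\iota c,\tau'-a)$ lifts $\iota$ and inverts these translations. This proves (ii).

Now let $(c,a)$ be a point defined over $\F_{q^d}$, with $d\leq n$, above a place of $F$ which does not split in $F_z$. Then $c$ and $\iota c$ belong to the same closed point, so $\iota c=\pi^jc$ for some $j\geq0$. It follows that $\pi^j\phi_z(c)=-\phi_z(c)$, and therefore
$$\ell^r(a+\pi^ja)=2\tau.$$
So $a+\pi^ja$ is a point of $A(\F_{q^d})$ of order $\ell^{r+1}>c_An$. This contradicts Lemma \ref{tors}.
\end{proof}

Lemmas \ref{gap} and \ref{div} impose opposite conditions on a place of small degree. We cannot apply both to the same quadratic extension, because the compositum could have a larger constant field. We avoid this by taking for $K$ a product of several quadratic extensions.

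\begin{prop}\label{comp}
Let $(z_\nu)_{\nu\in I}$ be finitely many functions in $F$ of degree prime to $\ell$, with $0\in I$. Put $F_\nu=F_{z_\nu}$, let $\chi_\nu$ be its quadratic character, and let $L$ be the compositum of the $F_\nu$. Let $K\subseteq L$ be the extension with character $\chi=\prod_\nu\chi_\nu$. Assume that:
\begin{enumerate}[\rm(a)]
\item $O$ ramifies in $F_0$ and splits in $F_\nu$ for $\nu\neq0$;
\item the sets of branch points of $K$ and of the $F_\nu$ are nonempty and pairwise different;
\item $D(K)-d_W>n$, where $W$ is the place of $K$ above $O$.
\end{enumerate}
Then there is an unramified extension $M/L$, with constant field $k$ and without places of degree at most $n$, such that
$$[M:F]\leq2^{|I|}\,h_K\,(c_An)^{2|I|}.$$
\end{prop}

\begin{proof}
By (a), $O$ ramifies in $K$ and $W$ splits completely in $L$. Let $H$ be as in Theorem \ref{hcf} and put $H'=HL$. Then $H'/K$ is abelian and $W$ splits completely in it, so $H'$ has constant field $k$. Since $\iota W=W$, the extension $H'/F$ is Galois.

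Let $T_\nu=T_{z_\nu}$ be given by Lemma \ref{div}, and let $M$ be a compositum of $H'$ and all the $T_\nu$. Then $M/L$ is unramified and
\begin{equation}\label{degM}
[M:F]\leq[H':F]\prod_\nu[T_\nu:F_\nu]\leq2^{|I|}\,h_K\,(c_An)^{2|I|}.
\end{equation}

Suppose that $M$ has a place of degree at most $n$, above the place $\mathfrak p$ of $F$. By Lemma \ref{div}, $\mathfrak p$ splits in every $F_\nu$, and hence in $K$. By (c) and Lemma \ref{gap}, it does not split in $K$. So there is no such place.

It remains to find the constant field of $M$. Put
$$G=\Gal(\bar M/\bar L),\qquad G'=\Gal(\bar H'/\bar L),\qquad G_\nu=\Gal(\bar T_\nu\bar L/\bar L).$$
As $[\bar L:\bar F]$ is a power of $2$, the group $G_\nu$ is an $\ell$-group of order $[T_\nu:F_\nu]$. The group $G$ embeds in the abelian group $G'\times\prod_\nu G_\nu$ and maps onto each factor.

All these groups are modules over the elementary abelian $2$-group $\Gamma=\Gal(\bar L/\bar F)$, so their $\ell$-parts are direct sums of eigenspaces. The action on $G_\nu$ is by $\chi_\nu$. The action on $G'$ factors through $\Gal(\bar K/\bar F)$, so only the characters $1$ and $\chi$ occur in its $\ell$-part. By (b), the characters $1$, $\chi$ and $\chi_\nu$ are pairwise distinct on $\Gamma$. Hence the $\chi_\nu$-eigenspace of the $\ell$-part of $G$ maps onto $G_\nu$ and maps trivially to the other factors.

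It follows that $G=G'\times\prod_\nu G_\nu$. So $[\bar M:\bar F]$ equals the middle term of (\ref{degM}). Then $[\bar M:\bar F]=[M:F]$, and the constant field of $M$ is $k$.
\end{proof}

\section{An unramified refinement of the Clark--Elkies bound}

From now on $F=k(E)$, where $E$ is any elliptic curve over $k$, with origin $O$ and Weierstrass coordinates $x,y$. The constants $C$ may depend on $E$ and on the data that we now fix, but not on $n$.

Put $z_0=1/(xy)$. This function has degree $5$ and a zero of order $5$ at $O$. Since $u=0$ ramifies in $k(A)$ and $5$ is odd, $O$ ramifies in $F_{z_0}$. Let $B_0\subset E(\bar k)$ be the set of branch points of $F_{z_0}/F$.

For $i=1,\ldots,4$ we define $z_i$ and $B_i$ inductively. Choose a large integer $s_i\equiv1\pmod{p\ell}$, and a polynomial $f_i\in k[x]$ of degree $(s_i^2-1)/p$ which vanishes at all the points of $E[2]\cup B_0\cup\dots\cup B_{i-1}$ other than $O$. Put
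$$z_i=x+\frac{1}{f_i(x)^p},\qquad B_i=z_i^{-1}(R).$$
Then $\deg z_i=2s_i^2$ is prime to $\ell$. We have $dz_i=dx$, and the points of $E[2]$ are poles of $z_i$, so $z_i$ is unramified outside its poles. Hence $B_i$ is the set of branch points of $F_{z_i}/F$, and $D(F_{z_i})=8s_i^2$. Moreover $B_i=-B_i$, and $B_i$ does not meet $\pm B_j$ for $j<i$.

Finally, choose $e$ such that $B_0\cup\dots\cup B_4\subseteq E(\F_{q^e})$, and put $\mu=2p\ell\,|E(\F_{q^e})|$.

The cost of the Hilbert class field is about $q^{g_K}$, so we must control $D(K)$ up to a bounded error. The next Lemma does this while keeping the branch points in a small subgroup of $E$.

\begin{lem}\label{tune}
For every $n\geq1$ there is a family $(z_\nu)_{\nu\in I}$, with $|I|\leq9$, which satisfies the hypotheses of Proposition \ref{comp} and has $D(K)\leq n+C$. Each $z_\nu$ is of the form $z_i\circ[m_\nu]$, where $0\leq i\leq4$, $m_\nu$ is prime to $p$, and $m_\nu^2\leq Cn$.
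\end{lem}

\begin{proof}
Put $s=s_1s_2s_3s_4$ and $j=\lfloor n/(16\mu^2s^2)\rfloor+1$. By Lagrange's theorem we can write $j=a_1^2+\dots+a_4^2$ with integers $a_i\geq0$. Put $t_i=a_is/s_i$. Our family consists of $z_0$ and, for each $i$ with $t_i>0$, of the two functions
$$z_{i,\pm}=z_i\circ[\mu t_i\pm1].$$
The integers $\mu t_i\pm1$ are prime to $2p\ell$, and their squares are at most $Cn$. So all the degrees are prime to $\ell$. Each $z_{i,\pm}$ has a pole at $O$, which gives (a).

The set of branch points of $F_{i,\pm}$ is $B_{i,\pm}=[\mu t_i\pm1]^{-1}B_i$, and it strictly contains $B_i$. We determine how these sets meet.

Suppose that a point $P$ satisfies $mP=b\in B_i$ and $m'P=b'\in B_{i'}$, with $m,m'\equiv\pm1\pmod\mu$. Then $m'b=mb'$, so $b=\pm b'$, and therefore $i=i'$. Thus the sets belonging to different indices $i\in\{0,\ldots,4\}$ are disjoint.

If $P\in B_{i,+}\cap B_{i,-}$, then $\mu P$ is killed by the coprime integers $\mu t_i+1$ and $\mu t_i-1$. So $\mu P=O$ and $P\in B_i$. Thus $B_{i,+}\cap B_{i,-}=B_i$.

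It follows that $K/F$ is ramified on $B_0$ and on all the sets $B_{i,\pm}\setminus B_i$. At least one $t_i$ is positive, so (b) holds.

The set $B_0$ contributes $D(F_{z_0})$ to $D(K)$. For $t_i>0$, the two sets $B_{i,\pm}\setminus B_i$ together contribute
$$8s_i^2\big((\mu t_i+1)^2+(\mu t_i-1)^2-2\big)=16\mu^2s_i^2t_i^2,$$
and $B_i$ contributes between $0$ and $8s_i^2$. Therefore
$$D(K)=16\mu^2s^2j+D(F_{z_0})+\epsilon,\qquad0\leq\epsilon\leq8(s_1^2+\dots+s_4^2).$$
We have $n<16\mu^2s^2j\leq n+C$ and $d_W\leq D(F_{z_0})$. This gives (c) and the bound on $D(K)$.
\end{proof}

We now choose the base curve. Let $k((t))$ be the completion of $F$ at $O$, and let $d_0$ be the largest different exponent which occurs in $F_{z_0},\ldots,F_{z_4}$. The field $\F_{q^e}((t))$ has finitely many separable quadratic extensions with different exponent at most $d_0$. Let $\Lambda'$ be their compositum, which is Galois over $k((t))$, and put $\Lambda=\Lambda'\cdot\bar k((t))$. By its definition, $\Lambda$ is carried to itself by every change of the uniformizer $t$ over $k$. When $q$ is odd, $\Lambda$ is just the unique quadratic extension of $\bar k((t))$.

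We say that a separable map of curves $\psi:X\to E$ over $k$ is \emph{admissible} if:
\begin{itemize}
\item the completion of $\bar k(X)$ at every point above $O$ contains $\Lambda$;
\item $\psi$ is totally ramified above some point of $E(\bar k)$ other than $O$.
\end{itemize}

\begin{lem}\label{adm}
Admissible maps exist. If $q$ is odd, every double cover of $E$ ramified at $O$ is admissible.
\end{lem}

\begin{proof}
If $q$ is odd, a double cover has an even number of geometric branch points. This gives the second statement.

In general, choose a lift of Frobenius to $\Gal(\bar k\Lambda'/k((t)))$. Its fixed field $\Lambda_0$ is a finite, separable, totally ramified extension of $k((t))$ with $\bar k\Lambda_0=\bar k\Lambda'$. By weak approximation there is a monic polynomial over $F$ which is, at $O$, as close as we like to an Eisenstein polynomial defining $\Lambda_0$, and which is Eisenstein at some other place. By Krasner's lemma it defines an admissible map. The constant field does not grow, because $O$ is totally ramified.
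\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi:X\to E$ be admissible. By Lemma \ref{adm} it is enough to show that $X$ has the required property. For a double cover ramified at a rational point, we take the corresponding branch point as the origin of $E$.

Given $n$, take the family of Lemma \ref{tune} and the field $M$ of Proposition \ref{comp}. The Hurwitz formula gives $g_K=1+D(K)/2\leq n/2+C$. By Lemma \ref{class} we have $h_K\leq Cnq^{n/2}$, and so
$$[M:F]\leq Cn^{19}q^{n/2}.$$

Consider the isogeny
$$\beta=(\pi^e-1)\circ\Big[\prod_{\nu\neq0}m_\nu\Big]:E\to E.$$
It is separable, of degree at most $Cn^8$. Every branch point $P$ of $F_\nu/F$ satisfies $m_\nu P\in E(\F_{q^e})$, so it lies in $\ker\beta$. Hence $M/F$ is unramified outside $\ker\beta$.

Let $X'=\{(P,Q)\in E\times X:\beta P=\psi Q\}$. The second projection $X'\to X$ is \'etale of degree $\deg\beta$. We regard $X'$ as a cover of $E$ through the first projection. This cover is totally ramified above some point outside $\ker\beta$, and $M/F$ is unramified at that point. So $X'$ is absolutely irreducible, and $\bar k(X')$ and $\bar M$ are linearly disjoint over $\bar F$. Thus $M\cdot k(X')$ is the function field of an absolutely irreducible curve $Y$. This curve has no point of degree at most $n$, because $M$ has no such place. Its degree over $X$ is
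$$[M:F]\deg\beta\leq Cn^{27}q^{n/2}.$$

It remains to show that $Y\to X'$ is unramified. Since $M/L$ is unramified, it suffices to prove that each $F_\nu\cdot k(X')$ is unramified over $k(X')$. Let $P$ be a branch point of $F_\nu/F$, where $z_\nu=z_i\circ[m_\nu]$. Denote translation by $P$ by $\theta_P$, and use it to identify the completion of $\bar F$ at $P$ with $\bar k((t))$.

We have $z_\nu\circ\theta_P=z_i\circ\theta_b\circ[m_\nu]$, where $b=m_\nu P\in E(\F_{q^e})$. So the local extension of $F_\nu/F$ at $P$ is defined over $\F_{q^e}((t))$. Its different exponent is at most $d_0$, and hence it is contained in $\Lambda$.

On the other hand $\beta\circ\theta_P=\beta$, and $\beta$ induces an automorphism of $k((t))$. So the local extensions of $X'$ above $P$ are obtained from those of $X$ above $O$ by a change of uniformizer over $k$. They all contain $\Lambda$, so they contain the local extension of $F_\nu$. This proves that $Y\to X'$ is unramified.
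\end{proof}

\begin{proof}[Proof of Corollary \ref{allq}]
Let $q=p^a$. Apply Theorem \ref{main} over $\F_p$ with $an$ in place of $n$, and let $Y$ be the resulting cover. Its genus is $1+\deg(Y/X)(g_X-1)=O((an)^{27}q^{n/2})$. It has no point over $\F_{q^d}$ for $d\leq n$, so $Y_{\F_q}$ is the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{over}]
Over $\bar k$, a hyperelliptic curve of genus $g\geq2$ has an equation $y^2=f(x)\tilde f(x)$ with $\deg f=4$ and $\deg\tilde f=2g-2$. Adjoining $\sqrt f$ gives an \'etale double cover, which is also a ramified double cover of the genus one curve $y^2=f(x)$. So in both cases there is an \'etale cover $Z\to X$ with a nonconstant map $Z\to X_1$, where $X_1$ is a ramified double cover of an elliptic curve. Enlarge $k=\F_q$ so that all these maps, and one branch point, are defined over $k$.

Let $a$ be the degree of $Z\to X_1$, and put $j=a!$ and $Q=q^j$. Given $n$, Theorem \ref{main} provides an \'etale cover $Y_1\to X_1$ of degree at most $C(jn)^{27}Q^{n/2}$, without points of degree at most $jn$. The product $Z\times_{X_1}Y_1$ is \'etale over $Z$. It has at most $a$ geometric components, so each of them is defined over $\F_Q$. Any component is an \'etale cover of $X_{\F_Q}$ of degree $O(n^{27}Q^{n/2})$, and it has no point over $\F_{Q^d}$ for $d\leq n$. The field $\F_Q$ does not depend on $n$.
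\end{proof}

\section{Examples}

The table gives, for every odd prime $p$, a curve $X$ of genus $2$ over $\F_p$ for which Theorem \ref{main} and Corollary \ref{allq} hold. The map to $E$ is $(x,y)\mapsto(x^2,y)$. It is ramified above the rational points $(0,\pm1)$, and either of them can be taken as the origin.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $X$ & $E$ & $\ell$\\
\hline
\hline
$3$ & $y^2=x^6-x^2+1$ & $y^2=x^3-x+1$ & $7$\\
\hline
$\geq5$ & $y^2=x^6+1$ & $y^2=x^3+1$ & $3$\\
\hline
\end{tabular}
\end{center}

For $p=2$ a base curve is given by Lemma \ref{adm}.

\begin{thebibliography}{99}

\bibitem{bg} R. Becker and D. Glass, \emph{Pointless hyperelliptic curves}, arXiv:1209.2984.

\bibitem{bt1} F. Bogomolov and Yu. Tschinkel, \emph{Unramified correspondences}, in: Algebraic Number Theory and Algebraic Geometry, Contemp. Math. 300, Amer. Math. Soc., 2002, 17--25.

\bibitem{bt2} F. Bogomolov and Yu. Tschinkel, \emph{Couniformization of curves over number fields}, in: Geometric Methods in Algebra and Number Theory, Progr. Math. 235, Birkh\"auser, 2005, 43--57.

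\bibitem{bs} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994), 27--56.

\bibitem{fiori} A. Fiori, \emph{Lower bounds for the least prime in Chebotarev}, arXiv:1810.09566.

\bibitem{hlt} E. W. Howe, K. E. Lauter and J. Top, \emph{Pointless curves of genus three and four}, S\'emin. Congr. 11, Soc. Math. France, 2005, 125--141.

\bibitem{lps} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs}, Combinatorica 8 (1988), 261--277.

\bibitem{nx} H. Niederreiter and C. Xing, \emph{Rational Points on Curves over Finite Fields}, Cambridge Univ. Press, 2001.

\bibitem{pog} I. Pogildiakov, \emph{On the linear bounds on genera of pointless hyperelliptic curves}, arXiv:1703.08312.

\bibitem{poonen} B. Poonen, \emph{Unramified covers of Galois covers of low genus curves}, Math. Res. Lett. 12 (2005), 475--481.

\bibitem{serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

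\bibitem{stirpe} C. Stirpe, \emph{An upper bound for the genus of a curve without points of small degree}, arXiv:1203.0945.

\bibitem{yek} S. Yekhanin, \emph{A note on plane pointless curves}, Finite Fields Appl. 13 (2007), 418--422.

\end{thebibliography}

\end{document}
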